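\documentclass[10pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Rational curves and the Hartogs phenomenon for canonical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K\"ahler class on a compact complex manifold determines an affine bundle, the canonical extension, which is conjectured to be Stein exactly when the tangent bundle is nef. We prove that it has the Hartogs extension property exactly when the tangent bundle is nef on every rational curve. In particular, all rational curves on a manifold with Stein canonical extension are free. For projective manifolds it follows that all Mori contractions are smooth and that the rational quotient is a smooth fibration in Fano manifolds. We deduce the conjecture for rationally connected threefolds, Fano complete intersections and toric manifolds.
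\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

Let $(X,\omega)$ be a compact K\"ahler manifold. The class $[\omega]\in H^1(X,\Omega^1_X)$ defines an affine bundle $Z_{[\omega]}\to X$ modelled on the cotangent bundle. Greb and Wong \cite{GW} named it the \emph{canonical extension} of $X$ and showed that it is Stein if $\omega$ has non-negative holomorphic bisectional curvature. They asked whether the relevant condition is nefness of $T_X$. H\"oring and Peternell \cite[Conjecture 1.1]{HP1} turned this into a conjecture: \emph{$Z_{[\omega]}$ is Stein if and only if $T_X$ is nef.}

M\"uller \cite{Mu} proved that nefness is sufficient, provided that Fano manifolds with nef tangent bundle have big tangent bundle, as the conjecture of Campana and Peternell \cite{CP} predicts. Less is known about necessity. H\"oring and Peternell showed that Steinness makes $T_X$ pseudoeffective, and that it excludes birational Mori contractions in dimension at most three and small ones in dimension four \cite{HP1}. They also treated Fano threefolds whose canonical extension is affine \cite{HP2}. Here we obtain non-negativity of $T_X$ along all rational curves, in every dimension and without assuming that a contraction exists.

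\subsection*{Hartogs extension and free rational curves}
Holomorphic maps to a Stein manifold extend to envelopes of holomorphy. Our main result, Theorem~\ref{t:main}, determines when a canonical extension shares this property:
\begin{quote}
\emph{$Z_{[\omega]}$ has the Hartogs extension property if and only if $f^*T_X$ is nef for every holomorphic map $f:\P^1\to X$.}
\end{quote}
Manifolds satisfying the second condition are called \emph{convex}. Thus a manifold with Stein canonical extension is convex. Conversely, the canonical extensions of a manifold with nef tangent bundle always have the Hartogs property.

\subsection*{Structure theory}
Much of the Mori theory of manifolds with nef tangent bundle, due to Demailly--Peternell--Schneider \cite{DPS} and Sol\'a Conde--Wi\'sniewski \cite{SW}, see also \cite{MOSWW}, depends only on convexity. Adapting their arguments, we show in Theorem~\ref{t:structure} that if $X$ is projective and $Z_{[\omega]}$ is Stein, then every Mori contraction of $X$ is smooth, and $X$ is a smooth family of convex Fano manifolds over a manifold without rational curves.

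\subsection*{Cases of the conjecture}
Pandharipande \cite{Pa} asked whether convex rationally connected manifolds are homogeneous. By our theorem, a positive answer would give both directions of the conjecture for all rationally connected manifolds. Unconditionally, we obtain the conjecture for rationally connected threefolds, Fano complete intersections and toric manifolds, and the implication from Steinness to nefness for spherical varieties. See Corollaries~\ref{c:solvable} and \ref{c:cases}.

\subsection*{Method}
From a non-free rational curve we construct holomorphic discs in $Z_{[\omega]}$ whose boundaries stay in a compact set while their projections to $X$ develop a bubble. The deformations of the curve may be obstructed, so we do not look for these discs order by order. Instead, the residue theorem gives a differential identity on a finite-dimensional space of discs. If the discs did not exist, this identity would make an exceptional divisor isotropic for a contact structure, and its dimension is too large for that. This use of a normalised blow-up is borrowed from the theory of conormal spaces and Thom's condition \cite{HMS,BMM}, and the deformation by a logarithmic differential that appears is close to the one in \cite{Gi}. Extension of holomorphic functions was used to obstruct Steinness of canonical extensions, in the presence of a contraction, in \cite{HP1,HP2}.

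\subsection*{Future directions}
We do not prove the conjecture in general: curves of positive genus are not covered. They behave differently. Our argument for rational curves works for every class in $H^1(X,\Omega^1_X)$, whereas Example~\ref{ex:indefinite} gives a non-K\"ahler class whose affine bundle is Stein although $T_X$ is not nef. Any general proof that Steinness implies nefness must therefore use the positivity of $\omega$. For rationally connected manifolds, that implication would also follow from a positive answer to a question that no longer involves $Z_{[\omega]}$.

\begin{question}
Is the tangent bundle of a convex Fano manifold nef?
\end{question}

\section{\textbf{Preliminaries}}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and $\Delta\subset\C$ is the unit disc. Projective bundles parametrise lines.

\subsection{Affine bundles}
A class $\alpha\in H^1(X,\Omega^1_X)$ defines an extension
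\[
0\longrightarrow\Omega^1_X\longrightarrow W\overset{s}{\longrightarrow}\O_X\longrightarrow0 .
\]
We regard $s$ as a function on the total space of $W$, set $Z_\alpha:=s^{-1}(1)$, and write $\pi:Z_\alpha\to X$ for the projection. Then $Z_\alpha=\P W\setminus D$, where $\P W$ is compact K\"ahler and $D=\P\Omega^1_X$ is a divisor with $\O(D)=\O_{\P W}(1)$. For $\alpha=[\omega]$, the manifold $Z_\alpha$ has no compact analytic subsets of positive dimension \cite[Proposition 2.7]{GW}.

\subsection{The Hartogs extension property}

\begin{defn}
A complex manifold $Z$ has the \textbf{Hartogs extension property} if every holomorphic map $G\to Z$ from a domain $G$ in a Stein manifold extends holomorphically to the envelope of holomorphy $\widehat G$.
\end{defn}

Stein manifolds have this property, since they embed properly in affine space. We will use the following result.

\begin{thm}[Ivashkovich \cite{Iv}]\label{t:Iv}
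A meromorphic map from a domain $G$ in a Stein manifold to a compact K\"ahler manifold extends meromorphically to $\widehat G$.
\end{thm}

\subsection{Non-free rational curves}
A non-constant map $f:\P^1\to X$ is \textbf{free} if $f^*T_X$ is nef. Equivalently, no non-zero section of $f^*\Omega^1_X$ has a zero. We call $X$ \textbf{convex} if all such maps are free.

Suppose that $X$ is not convex. By Gromov compactness \cite[Chapter 5]{MS}, only finitely many homology classes contain rational curves of area below a given bound. Hence there is a least area $d$ of a non-free curve. For distinct points $p,p'\in X$, let $\mathcal H$ be the set of non-free maps $g$ of area $d$ with $g(0)=p$ and $g(\infty)=p'$. By semicontinuity, $\mathcal H$ is an analytic subset of $\Hom(\P^1,X)$. The group $\C^\times$ acts on it by reparametrisation. The next lemma is a form of Mori's bend-and-break \cite{Mo}.

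\begin{lem}[Rigidity]\label{l:rigid}
Fix a chart at $p$, and let $a(g)$ be the first component of $g'(0)$. Every point of $\mathcal H\cap\{a=1\}$ is isolated in this set.
\end{lem}

\begin{proof}
We first show that every sequence $g_\nu$ in $\mathcal H$ has a subsequence that converges after reparametrisation by $\C^\times$. Choose sections $\eta_\nu$ of $g_\nu^*\Omega^1_X$ that vanish at $0$ and have sup norm one. They are maps from $\P^1$ to the closed unit disc bundle in $T^*X\subset\P(\Omega^1_X\oplus\O_X)$. They are homotopic to the $g_\nu$, so their areas are bounded. A subsequence, marked by $0$ and $\infty$, converges to a stable map into the disc bundle.

The image of the limit is connected and meets both the zero section and the unit sphere bundle. Hence some component meets the zero section without being contained in it. Its projection to $X$ is non-constant and non-free, so it has area at least $d$. All other components therefore have constant projection to $X$, and so are constant. The two marked points map to $p\neq p'$, so stability forces the domain of the limit to be irreducible. This proves the claim.

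By the maximum principle, $\C^\times$-invariant holomorphic functions on $\mathcal H$ are therefore locally constant. Let $f\in\mathcal H$ with $a(f)=1$. Let $b(g)$ be a component of the $k$-th Taylor coefficient of $g$ at $\infty$, with $k\geq1$ and the component chosen so that $b(f)\neq0$. If $a_j(g)$ is any component of the $j$-th Taylor coefficient at $0$, then $a^kb$ and $a_j^kb^j$ are invariant. On a connected neighbourhood of $f$ in $\mathcal H\cap\{a=1\}$, first $b$ and then every $a_j$ is thus constant. So this neighbourhood consists of $f$ alone.
\end{proof}

\section{\textbf{The Hartogs phenomenon for canonical extensions}}

\subsection{Statement and first implications}

\begin{thm}\label{t:main}
For a compact K\"ahler manifold $(X,\omega)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is convex.
\item $Z_{[\omega]}$ has the Hartogs extension property.
\item Every holomorphic map $\Delta^2\setminus\{0\}\to Z_{[\omega]}$ extends holomorphically to $\Delta^2$.
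\end{enumerate}
In particular, if $Z_{[\omega]}$ is Stein, then every rational curve on $X$ is free.
\end{thm}

The main work lies in the following statement, which holds for all classes.

\begin{prop}\label{p:key}
Suppose that $X$ is not convex, and let $\alpha\in H^1(X,\Omega^1_X)$ be arbitrary. Then there is a holomorphic map $F:\Delta^2\setminus\{0\}\to Z_\alpha$ such that $\pi\circ F$ does not extend continuously to the origin.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Proposition~\ref{p:key}]
Write $Z=Z_{[\omega]}$. Clearly (b) implies (c), and (c) implies (a) by the proposition.

Assume (a), and let $F:\Delta^2\setminus\{0\}\to Z$ be holomorphic. By Theorem~\ref{t:Iv}, finitely many point blow-ups over the origin turn $F$ into a holomorphic map $F'$ to $\P W$. The divisor $F'^*D$ is effective and exceptional. If it is non-zero, negative definiteness of the intersection form gives an exceptional curve $C\cong\P^1$ with $F'^*D\cdot C<0$. Then $F'(C)\subset D=\P\Omega^1_X$, so $F'|_C$ defines a line subbundle of positive degree in the pullback of $\Omega^1_X$ to $C$. This contradicts (a). Hence $F'$ takes values in $Z$. As $Z$ contains no compact curves, $F'$ contracts the exceptional set, and (c) follows.

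Assume (c), and let $F:G\to Z$ be holomorphic. Extend it to a meromorphic map $\widehat G\dashrightarrow\P W$, with indeterminacy set $I$. The closure $H$ of $F^{-1}(D)\setminus I$ is a hypersurface disjoint from $G$. If $H$ were non-empty, the Stein manifold $\widehat G\setminus H$ would carry a function that does not extend to $\widehat G$, contrary to the definition of $\widehat G$. So $F$ maps $\widehat G\setminus I$ to $Z$.

Suppose that $I$ contains a point, which we take as the origin of a chart. There are holomorphic arcs $\gamma_1,\gamma_2$ through this point, otherwise disjoint from $I$, along which $F$ has different limits. Set $\sigma(u,v)=\gamma_1(u)+\gamma_2(v)+uv\,c$. Since $I$ has codimension at least two, the origin is isolated in $\sigma^{-1}(I)$ for a general vector $c$. Then $F\circ\sigma$ contradicts (c). Hence $I=\emptyset$, which proves (b).
\end{proof}

The rest of this section proves Proposition~\ref{p:key}. We fix $\alpha$ and a non-free curve $f$ of least area.

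\subsection{Discs close to a non-free curve}
Choose a coordinate $y$ on $\P^1$ such that $f'(0)\neq0$ and the points $p:=f(0)$ and $p':=f(\infty)$ are distinct. Since $f^*\Omega^1_X$ has a summand of positive degree, it has a section $\eta$ with $\eta(0)=0$ and $\eta(\infty)\neq0$.

Choose coordinate balls $O$ and $O'$ with disjoint closures, centred at $p$ and $p'$. Over each, fix a holomorphic splitting $W\cong\Omega^1_X\oplus\O_X$. After rescaling $y$, we may assume that $f(\{|y|\le2\})\subset O$. After linear changes of coordinates, we may assume that the first component of $f'(0)$ is $1$, and that $\eta(\infty)=dx_1$, where $x=(x_1,\dots,x_n)$ are the coordinates on $O'$.

Let $U=\{|y|>1\}\cup\{\infty\}$. A holomorphic map $g:U\to X$ that is uniformly close to $f$ has a Laurent expansion in the chart $O$,
\[
g(y)=\sum_j g_jy^j,\qquad g_j\in\C^n,\quad 1<|y|<2 .
\]
Let $E$ be one of the bundles $T_X$, $\Omega^1_X$, $W$. Using the trivialisation of $E$ over $O$, glue $g^*E$ to the trivial bundle on $\{|y|<2\}$. This gives bundles $T_g$, $\Omega_g=T_g^\vee$ and $W_g$ on $\P^1$, which for $g=f$ are the pullbacks under $f$. We write $E_g(k)$ for the twist by $k$ times the point $0$. Fix $N\geq1$ so large that
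\begin{equation}\label{e:vanish}
H^1\bigl(T_g(N-1)\bigr)=H^1\bigl(\Omega_g(N-1)\bigr)=0,\qquad H^0\bigl(T_g(-N-1)\bigr)=H^0\bigl(\Omega_g(-N-1)\bigr)=0
\end{equation}
for $g=f$, and hence for $g$ close to $f$.

Let $Y$ be the set of maps $g$ close to $f$ with $g_j=0$ for all $j<-N$. We will shrink $Y$ around $f$ when necessary, and we write $x=g(\infty)$. For $g\in Y$, let $\Lambda_g$ be the space of sections $z$ of $W_g(N)$ whose image in $H^0(\O_{\P^1}(N))$ is a constant, denoted by $s$. For $z\in\Lambda_g$, let $\sum_{j\geq-N}z_jy^j$ be the expansion of its $\Omega^1_X$-component in the chart $O$. Let $A=(A_1,\dots,A_n)$ be the $\Omega^1_X$-component of $z(\infty)$ in the chart $O'$.

\begin{lem}\label{l:model}
\begin{enumerate}[(a)]
\item $Y$ is a complex manifold with tangent spaces $H^0(T_g(N))$. The map $g\mapsto(g_j)_{|j|\le N}$ is injective on $Y$.
\item The spaces $\Lambda_g$ form a holomorphic vector bundle $\Lambda\to Y$ whose total space has dimension $2n(N+1)+1$. There is a constant $C$ such that
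\begin{equation}\label{e:norm}
\sup_j|g_j|\le C,\qquad |A|+\sup_j|z_j|\le C\Bigl(|s|+\max_{|j|\le N}|z_j|\Bigr).
\end{equation}
\item There are a holomorphic $1$-form $\beta$ and a holomorphic function $c$ on $Y$ such that, on $\Lambda$,
\begin{equation}\label{e:residue}
\sum_{|j|\le N}z_{-j}\cdot dg_j=A\cdot dx+s\beta,\qquad \sum_{|j|\le N}j\,z_{-j}\cdot g_j=sc .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The graph of $f$ over a disc slightly larger than $U$ has a Stein neighbourhood \cite{Siu}. It therefore has a neighbourhood that is biholomorphic, over the disc, to a neighbourhood of the zero section of $f^*T_X$. So the maps $U\to X$ close to $f$ form an open set in a Banach space of bounded holomorphic sections. The tail $g\mapsto\sum_{j<-N}g_jy^j$ is a holomorphic map to the Banach space of bounded holomorphic functions $U\to\C^n$ vanishing to order $N+1$ at $\infty$. Computing \v{C}ech cohomology with the cover by $U$ and $\{|y|<2\}$, we see that its differential has kernel $H^0(T_g(N))$ and cokernel $H^1(T_g(N))=0$. The implicit function theorem gives the first assertion of (a). The map $g\mapsto(g_j)_{|j|\le N}$ is an immersion because $H^0(T_g(-N-1))=0$, so it is injective near $f$.

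By \eqref{e:vanish} there are exact sequences $0\to H^0(\Omega_g(N))\to\Lambda_g\to\C\to0$, so $\Lambda$ is a vector bundle. By Riemann--Roch, $h^0(T_g(N))+h^0(\Omega_g(N))=2n(N+1)$, which gives its dimension. Since $H^0(\Omega_g(-N-1))=0$, an element of $\Lambda_g$ is determined by $s$ and the $z_j$ with $|j|\le N$. Equivalence of norms and the Cauchy estimates on $|y|=3/2$ now give \eqref{e:norm}.

For $v=\sum v_jy^j\in H^0(T_g(N))$, consider
\[
\sum_{|j|\le N}z_{-j}\cdot v_j-A\cdot v(\infty).
\]
This expression is linear in $z\in\Lambda_g$. If $s=0$, it is the sum of the residues of the meromorphic form $\langle z,v\rangle\,dy/y$ on $\P^1$, so it vanishes. It therefore equals $s\beta(v)$ for a holomorphic $1$-form $\beta$ on $Y$. This is the first identity in \eqref{e:residue}. For the second, take $v=y\,g'(y)$, which vanishes at $\infty$.
\end{proof}

Let $Y_1\subset Y$ be defined by the conditions that $x_2=\dots=x_n=0$ and that the first component of $g_1$ equals $1$. These $n$ conditions are independent at $f$: evaluation at $\infty$ is surjective by \eqref{e:vanish}, and $yf'(y)$ changes the last condition only. So we may assume that $Y_1$ is a connected submanifold of codimension $n$.

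An element of $Y_1$ with $g_j=0$ for all $j\le0$ and with $x_1=0$ is a rational curve through $p$ and $p'$, of the same area as $f$. By Lemma~\ref{l:rigid}, we may assume that \emph{$f$ is the only non-free curve of this kind.}

\subsection{Moving the boundary towards the pole}
We now restrict $g$ and $z$ to the discs $\{|y|>|t|\}\cup\{\infty\}$ for small $t$. Put $m=n(2N+1)$ and
\[
\Lambda_1:=\bigl\{(z,t)\in\Lambda|_{Y_1}\times\C^\times : A_1=1\bigr\}.
\]
By \eqref{e:vanish}, $A_1$ is a non-zero linear form on each $\Lambda_g$. Hence $\Lambda_1$ is a connected manifold of dimension $m+1$. Define
\[
q_j=t^jg_j,\qquad \xi_j=t^jz_j,\qquad q=(q_j)_{|j|\le N}\in\C^m,\qquad \xi=(\xi_j)_{|j|\le N}\in\C^m,
\]
and write $\xi\cdot dq=\sum_{|j|\le N}\xi_{-j}\cdot dq_j$. The first component of $q_1$ is $t$. By Lemma~\ref{l:model}, the map
\[
\Phi=(q,\xi,s,x_1):\Lambda_1\longrightarrow\C^{2m+2}
\]
is therefore injective. From \eqref{e:residue} we obtain the identity
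\begin{equation}\label{e:liouville}
\xi\cdot dq=dx_1+s\Bigl(\beta+c\,\frac{dt}{t}\Bigr)\quad\text{on }\Lambda_1,
\end{equation}
and from \eqref{e:norm} we obtain, for $|t|\le1$,
\begin{equation}\label{e:bound}
1+\sup_j|z_j|\le C\bigl(|s|+|t|^{-N}|\xi|\bigr).
\end{equation}

The manifold $\Lambda_1$ is a dense open subset of $\overline\Lambda:=\P(\Lambda|_{Y_1})\times\C$, and $\Phi$ is meromorphic on $\overline\Lambda$. Let $\mathcal G\subset\overline\Lambda\times\C^{2m+2}$ be the closure of its graph. This is an irreducible analytic set of dimension $m+1$, in which the complement of $\Lambda_1$ is analytic and nowhere dense.

\begin{lem}\label{l:proper}
The fibre of $\mathcal G\to\C^{2m+2}$ over the origin is non-empty and compact.
\end{lem}

\begin{proof}
Take $g=f$ and $z=\eta$. Then $s=0$, $A_1=1$, and $f_j=\eta_j=0$ for $j\le0$. Hence $\Phi(\eta,t)\to0$ as $t\to0$, and the fibre is non-empty.

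Any point of the fibre is a limit of points $(z^\nu,t^\nu)\in\Lambda_1$, lying over maps $g^\nu\to g\in Y_1$, with $\Phi(z^\nu,t^\nu)\to0$. Then $t^\nu$, $s^\nu$ and $x_1^\nu$ tend to zero, and so do $g_j^\nu$ and $z_j^\nu$ for $j\le0$. Thus $g$ is a rational curve through $p$ and $p'$. Since $A_1=1$, the norms of the $z^\nu$ are bounded away from zero. After division by these norms, a subsequence converges to a non-zero section of $g^*\Omega^1_X$ that vanishes at $0$. So $g$ is non-free, and hence $g=f$. The fibre is therefore a closed subset of $\P(\Lambda_f)\times\{0\}\times\{0\}$.
\end{proof}

Because this fibre is compact, it has an open neighbourhood $\mathcal G'\subset\mathcal G$ that maps properly to a ball $V$ around the origin of $\C^{2m+2}$, and $V$ can be taken arbitrarily small. By Remmert's theorem, the image $\Sigma\subset V$ is an analytic set containing the origin. As $\Phi$ is injective, $\Sigma$ has pure dimension $m+1$ and $\mathcal G'\to\Sigma$ is a proper modification. For small $V$, the inequality \eqref{e:bound} gives
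\begin{equation}\label{e:loj}
|t|^N\le2C|\xi|\quad\text{on }\Sigma .
\end{equation}
In particular, $\xi$ does not vanish identically on any component of $\Sigma$.

\subsection{Construction of the non-extendable map}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Let $\widehat\Sigma$ be the normalisation of the blow-up of $\Sigma$ in the ideal generated by the components of $\xi$. It is finite over $\Sigma\times\P^{m-1}$, the second map being $[\xi]$. The set $\{\xi=0\}\subset\widehat\Sigma$ is non-empty and is locally defined by one equation. Let $E$ be an irreducible component of it, so that $\dim E=m$. By \eqref{e:loj}, $t$ vanishes on $E$.

We work near a general point of $E$. There $\widehat\Sigma$ is smooth and $E$ is defined by a coordinate function $\tau$. Since $\widehat\Sigma$ is normal, the bimeromorphic map $\widehat\Sigma\dashrightarrow\mathcal G'$ is holomorphic near this point, and it sends the complement of $E$ into $\Lambda_1$. In particular, $\beta$ and $c$ pull back holomorphically. Moreover, $t$ is a unit times a positive power of $\tau$, and
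\[
\xi=\tau^k\xi^0\qquad\text{with } k\geq1 \text{ and } \xi^0 \text{ nowhere zero}.
\]

\medskip\noindent\emph{Claim. The function $s$ vanishes along $E$ to order at most $k$.}

\medskip
Suppose not. Then $s(\beta+c\,dt/t)=\tau^{k+1}\theta+\tau^kb\,d\tau$ for a holomorphic $1$-form $\theta$ and a holomorphic function $b$. The identity \eqref{e:liouville} becomes
\[
dx_1=\tau^k\,\xi^0\cdot dq-\tau^{k+1}\theta-\tau^kb\,d\tau .
\]
In particular, $x_1$ is constant on $E$. Take the exterior derivative. The last two terms contribute multiples of $\tau^k$, so
\[
k\,\tau^{k-1}\,d\tau\wedge(\xi^0\cdot dq)\equiv0\pmod{\tau^k}.
\]
Hence $\xi^0\cdot dq$ restricts to zero on $E$. In other words, the map
\[
(q,[\xi^0]):E\longrightarrow\C^m\times\P^{m-1}=\P(T^*\C^m)
\]
is tangent to the standard contact structure, so its rank is at most $m-1$. On the other hand, $\xi$, $s$ and $x_1$ are constant on $E$, and $\widehat\Sigma$ is finite over $\Sigma\times\P^{m-1}$. The same map therefore has discrete fibres, and its generic rank is $\dim E=m$. This contradiction proves the claim.

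\medskip
Restrict to a small disc transverse to $E$ at a general point, and rescale $\tau$ so that this disc is $\Delta$. We obtain a holomorphic family $(g,z,t)$ in $\Lambda_1$, parametrised by $\tau\in\Delta\setminus\{0\}$, such that
\begin{equation}\label{e:arc}
t\to0\ \text{ as }\tau\to0,\qquad s\neq0,\qquad |\xi|\le C'|s|
\end{equation}
for some constant $C'$.

The Laurent series of $g$ takes values in $O$ for $|t|<|y|<2$. Indeed, its non-negative part is uniformly close to $f$, while its negative part $\sum_{j<0}q_j(y/t)^j$ is small because $V$ is small. So $g$ and $z$ define a holomorphic map from $\{|y|>|t|\}\cup\{\infty\}$ to the total space of $W$, and
\[
F(u,\tau):=s^{-1}z(t/u)
\]
is a holomorphic map $\Delta\times(\Delta\setminus\{0\})\to Z_\alpha$.

Fix $\varepsilon>0$. For $\varepsilon<|u|<1$ and small $\tau$, this map is given in the chart $\pi^{-1}(O)=O\times\C^n$ by
\[
F(u,\tau)=\Bigl(\sum_{j\geq-N}q_ju^{-j},\ \sum_{j\geq-N}s^{-1}\xi_ju^{-j}\Bigr).
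\]
The coefficients with $|j|\le N$ are bounded, by \eqref{e:arc}. For $j>N$, the estimates \eqref{e:norm}, \eqref{e:bound} and \eqref{e:arc} give
\[
|q_j|\le C|t|^j,\qquad |s^{-1}\xi_j|\le C(1+C')|t|^{j-N}.
\]
Thus $F$ stays in a compact subset of $\pi^{-1}(O)$ as $\tau\to0$. By Riemann's theorem, it extends across $\{\tau=0,\ u\neq0\}$ to a holomorphic map $\Delta^2\setminus\{0\}\to Z_\alpha$.

Finally, $\pi F(u,0)\in O$ for $u\neq0$, whereas $\pi F(0,\tau)=g(\infty)\in O'$ for $\tau\neq0$. Since $O$ and $O'$ have disjoint closures, $\pi\circ F$ does not extend continuously to the origin.
\end{proof}

\section{\textbf{Manifolds with Stein canonical extension}}

Free rational curves deform to cover $X$. Theorem~\ref{t:main} therefore shows at once that a compact K\"ahler manifold with Stein canonical extension is either uniruled or contains no rational curve. In the projective case one can say much more.

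\subsection{Structure theory}

\begin{thm}\label{t:structure}
Let $X$ be a projective manifold such that $Z_{[\omega]}$ is Stein for some K\"ahler form $\omega$, or more generally a convex projective manifold.
\begin{enumerate}[(a)]
\item Every Mori contraction of $X$ is a smooth morphism onto a manifold. In particular, $X$ has no birational Mori contraction.
\item There is a holomorphic submersion $X\to B$ onto a compact K\"ahler manifold without rational curves, all of whose fibres are convex Fano manifolds.
\end{enumerate}
\end{thm}

Both parts rest on the following lemma. Call a collection $\mathcal C$ of rational curves \textbf{closed} if it is a union of components of $\Hom(\P^1,X)$ and every component of a limit of cycles from $\mathcal C$ is the image of a curve in $\mathcal C$.

\begin{lem}\label{l:quotient}
Let $\mathcal C$ be a closed collection on a convex projective manifold $X$. There is a holomorphic submersion $X\to B$ onto a compact K\"ahler manifold whose fibres are the classes of points joined by chains of curves in $\mathcal C$.
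\end{lem}

\begin{proof}
We may assume that $\mathcal C$ is non-empty. Let $f:T\to X$ be a chain of curves in $\mathcal C$, with marked points $a,b$ on its first and last component. By convexity, $\Hom(T,X)$ is smooth at $f$, the evaluation maps $e_a,e_b$ are submersions, and non-zero sections of $f^*\Omega^1_X$ have no zeros. The dualising sheaf of $T$ is $\O_T(-a-b)$. By Serre duality, the differential of $e_b$ on the fibre of $e_a$ has as its image the annihilator in $T_{f(b)}X$ of $H^0(T,f^*\Omega^1_X)$. Its rank is thus $r(f):=n-h^0(T,f^*\Omega^1_X)$. Let $r$ be the largest value of $r(f)$, and call a chain \emph{maximal} if it attains this value. Prolonging a chain can only shrink the space of sections of $f^*\Omega^1_X$, so it preserves maximality.

Take a component of some $\Hom(T,X)$ that contains a maximal chain, and let $R\subset X\times X$ be the closure of its image under $(e_a,e_b)$. Then $\dim R=n+r$ and $R$ surjects onto $X$, so each fibre $R_x$ has dimension at least $r$. As $\mathcal C$ is closed, the points of $R_x$ are joined to $x$ by chains in $\mathcal C$. There are only countably many families of chains. Hence some chain starting at $x$ has rank $r$, and every point is an endpoint of a maximal chain.

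Concatenation shows that all maximal chains ending at $x$ define the same $r$-dimensional subspace $\mathcal F_x\subset T_xX$. Maximal chains deform with $e_b$ submersive and with constant rank, so $\mathcal F$ is a holomorphic subbundle. Deforming a maximal chain with its initial point fixed produces an integral manifold of $\mathcal F$ of dimension $r$ through its endpoint. Thus $\mathcal F$ is a foliation, and the chain classes are unions of leaves. Every curve in $\mathcal C$ is part of a maximal chain. It is tangent to $\mathcal F$, because $\P^1$ has no non-zero holomorphic $1$-forms. So the chain classes are exactly the leaves.

The leaf through $x$ contains a compact subvariety of $R_x$ of dimension $r$, so it is compact. It is rationally chain connected, hence simply connected \cite[Chapter IV]{Ko}. By Reeb stability, the leaf space $B$ is a complex manifold and $X\to B$ is a submersion. The fibre integral of $\omega^{r+1}$ is a K\"ahler form on $B$.
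\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
By Theorem~\ref{t:main}, $X$ is convex. The fibres of a Mori contraction $X\to X'$ are rationally chain connected \cite{HM}. Apply Lemma~\ref{l:quotient} to the contracted rational curves. This gives a bijective holomorphic map from $B$ to the normal variety $X'$, which is an isomorphism. Part (a) follows.

For (b), apply the lemma to all rational curves. A rational curve in $B$ would lift to $X$ by \cite{GHS}, so there is none. Along a rational curve in a fibre, $T_X$ is globally generated and the normal bundle of the fibre is trivial. The tangent sequence therefore splits, and the fibres are convex.

It remains to show that a convex rationally connected manifold $X$ is Fano. Fix a polarisation. We choose families $\ell_1,\ell_2,\dots$ inductively: $\ell_j$ is the family of a rational curve of least degree among those not contracted by the quotient with respect to $\ell_1,\dots,\ell_{j-1}$. By minimality, no member of $\ell_j$ degenerates to a reducible or non-reduced cycle, so any union of these families is closed. Pulling back K\"ahler classes from the successive quotients shows that the classes $[\ell_j]$ are linearly independent. The process ends when the quotient is a point, say after $k$ steps. The classes then form a basis of $N_1(X)$, by \cite[IV.3.13.3]{Ko}.

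By the same result, the quotient with respect to all families except $\ell_i$ is not a point. A K\"ahler class on this quotient pulls back to a class that is non-negative on all curves, vanishes on $\ell_j$ for $j\neq i$, and is positive on $\ell_i$. Hence the Mori cone is generated by $[\ell_1],\dots,[\ell_k]$. Since $-K_X\cdot\ell_i\geq2$ for all $i$, Kleiman's criterion shows that $-K_X$ is ample.
\end{proof}

\subsection{Cases of the conjecture}

\begin{cor}\label{c:solvable}
Let $X$ be a projective manifold on which a connected solvable linear algebraic group acts with finitely many fixed points, for instance a spherical variety. If $Z_{[\omega]}$ is Stein, then $T_X$ is nef.
\end{cor}

\begin{proof}
By Borel's fixed point theorem, applied to the Chow variety, every curve in $\P\Omega^1_X$ is numerically equivalent to an effective sum of invariant curves. The image in $X$ of an invariant curve is either a point or a curve containing a one-dimensional orbit, and such a curve is rational. In both cases $\O(1)$ has non-negative degree, in the second case by Theorem~\ref{t:main}.
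\end{proof}

\begin{cor}\label{c:cases}
Let $X$ be a rationally connected projective threefold, a smooth Fano complete intersection in projective space, or a projective toric manifold, and let $\omega$ be any K\"ahler form on $X$. The following are equivalent: $Z_{[\omega]}$ is Stein; $T_X$ is nef; $X$ is a flag variety.
\end{cor}

\begin{proof}
A flag variety has nef and big tangent bundle \cite{GW}, so its canonical extensions are affine \cite[Theorem 1.2]{HP1}. Each of the other two conditions implies convexity. It therefore suffices to show that a convex $X$ in the given classes is a flag variety. For complete intersections this is proved in \cite{Pa}. On a convex toric manifold, every invariant prime divisor has non-negative degree on every invariant curve. So every effective divisor is nef, and $X$ is a product of projective spaces by \cite{FS}.

For threefolds we follow \cite{CP}. By Theorem~\ref{t:structure}, $X$ is Fano and has a smooth elementary contraction $X\to X'$. The base is again convex and Fano, because its rational curves lift to $X$.

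Suppose that $X'$ is a point. If every rational curve has anticanonical degree at least three, then $X$ is $\P^3$ or a quadric \cite{DH}. Otherwise there is a family of curves of degree two. It is unsplit, and $T_X$ restricts to $\O(2)\oplus\O^{\oplus2}$ on each member. Its universal family is then finite and \'etale over the simply connected manifold $X$, hence isomorphic to $X$. This is impossible for Picard number one.

If $X'=\P^1$, the fibres have Picard number one, so $X=\P E$ for a split bundle $E$ of rank three. The section given by a summand of largest degree is free only if all summands have the same degree. Thus $X=\P^1\times\P^2$.

If $X'$ is a surface, it is $\P^2$ or $\P^1\times\P^1$, and $X=\P E$ with $E$ of rank two. Over a line or a ruling $\ell$ we obtain a Hirzebruch surface $\mathbb F_e$. The normal bundle in $X$ of its minimal section has degree $\ell^2-e$, which must be non-negative. Over $\P^1\times\P^1$ this forces $X=(\P^1)^3$. Over $\P^2$ it forces $E$ to be uniform with $e\le1$. By \cite{VdV}, $X$ is then $\P^1\times\P^2$, the variety of full flags in $\C^3$, or the blow-up of $\P^3$ in a point. The last of these is not convex.
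\end{proof}

\subsection{The role of positivity}
By Proposition~\ref{p:key}, Steinness of $Z_\alpha$ implies convexity for any class $\alpha$. In this generality, convexity cannot be replaced by nefness.

\begin{ex}\label{ex:indefinite}
Let $S=E_1\times E_2=\C^2/\Gamma$ be a product of elliptic curves, and let $L$ be the pullback of an ample line bundle on $E_1$. Let $X=\P(\O_S\oplus L)$, and let $X_\infty$ be one of its two natural sections. One of these sections has normal bundle $L^{-1}$, so $T_X$ is not nef. Identify $H^1(S,\Omega^1_S)$ with the space of $2\times2$ matrices. Let $\alpha$ be the sum of the class of $X_\infty$ and the pullback of $\alpha_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We claim that $Z_\alpha$ is Stein.

Let $Q$ be the canonical extension of $\P^1$ for the class of the point $\infty$. It is an affine quadric with a linear $\C^\times$-action. Over $\P^1\setminus\{\infty\}$ it is the cotangent bundle, with points $\zeta\,dw$, and $\mu=w\zeta$ extends to an invariant holomorphic function on $Q$.

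Let $h_{ij}$ be the transition functions of $X\to S$ for a cover $(S_i)$. Then $Z_\alpha$ is glued from the pieces $T^*S_i\times Q$ as follows. The function $h_{ij}$ acts on $Q$, and the covector is translated by a cocycle for $\alpha_0$ together with $\pm\mu\,d\log h_{ij}$. It suffices to check this away from $X_\infty$, where it is the chain rule. Hence $Z_\alpha$ maps to the affine bundle $\mathcal Y\to S\times\C$ whose class over $S\times\{\mu\}$ is
\[
H(\mu)=\begin{pmatrix}\kappa\mu&1\\1&0\end{pmatrix}
\]
for a constant $\kappa$. Moreover, $Z_\alpha$ is closed in a $Q$-bundle over $\mathcal Y$, and hence in a vector bundle of rank three over $\mathcal Y$.

Now $\mathcal Y$ is the quotient of $\C^2\times\C^2\times\C$ by the translations $(\gamma,H(\mu)\bar\gamma,0)$ for $\gamma\in\Gamma$. Since $H(\mu)$ is invertible for all $\mu$,
\[
\mathcal Y\cong\bigl(\C^4/\{(\gamma,\bar\gamma):\gamma\in\Gamma\}\bigr)\times\C\cong(\C^\times)^4\times\C .
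\]
So $\mathcal Y$ is Stein, and therefore $Z_\alpha$ is Stein. If $\alpha_0$ is replaced by a positive definite matrix, the determinant of $H(\mu)$ acquires a zero and the argument breaks down.
\end{ex}

\end{document}
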